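\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Number and energies of the excited bands of the strongly coupled
Holstein polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All states of the Holstein polaron below the one-phonon continuum are
determined rigorously, on the infinite lattice, for large coupling $g$ and
fixed hopping $t$ ($\hbar\omega=1$). The one-phonon part of the spectrum is
reduced to a one-particle lattice problem, with an error that stays relatively
small down to the threshold. In one dimension the excited bands leave the
continuum in pairs. The $r$th pair appears at $g^2=g_r^2+o(1)$, where $g_r$
solves $t^{2r-1}\sum_{n\ge0}g^{2n}/[n!\,(g^2+n)^{2r}]=1$. This gives the exact
number of excited states at every momentum, outside windows of $g$ whose width
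tends to zero. The binding energies of all these states are obtained, from the
first, $3t^2/4g^4$, to the exponentially small last ones. In $d$ dimensions the
number of excited states is asymptotic to $(2^d/d!)(g^2/4\ln g)^d$.
\end{abstract}
\maketitle

\section{Introduction}

In the Holstein model\cite{Holstein} an electron hops on a lattice and
displaces the oscillator at the site it occupies. A continuum, formed by the
polaron and a free phonon, begins one phonon energy above the ground state. At
strong coupling there are also excited polaron states below this threshold.
They were predicted by Gogolin\cite{Gogolin} and found by exact diagonalization
in Ref.~\onlinecite{Bonca}. Bari\v si\'c\cite{Barisic1} gave variational and
numerical evidence that the first of them is a softened vibration inside the
self-trapped polaron. Later calculations resolved several excited
bands\cite{Barisic2,Barisic3,Vidmar} and related them to the local modes of the
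adiabatic theory.\cite{Kabanov,Alexandrov,Kalosakas} Those modes are computed
for an immobile polaron, so they do not tell how many bound states exist.

Rigorous work on excited states has dealt mainly with the continuum Fr\"ohlich
model. It has no excited bound states at weak
coupling,\cite{Seiringer,Mitrouskas1} and their number diverges at strong
coupling.\cite{MS} The asymptotic position of each fixed level at zero momentum
was recently established by Mitrouskas.\cite{Mitrouskas2} These strong coupling
estimates have an absolute error that is a power of the coupling. Such an error
is too large for counting the Holstein levels, because the last of them are
bound by exponentially small energies.

The goal of this paper is to find the whole spectrum of the Holstein polaron
below the threshold, for fixed $t$ and large $g$. A phonon at distance $r$ from
the polaron center turns out to be softened by an amount equal to the electron
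density there. In one dimension it is bound when this density exceeds the
polaron hopping energy $te^{-g^2}$. The two become equal at
$r\approx g^2/4\ln g$, where the density is far from its adiabatic value. To my
knowledge, the number of bands, the critical couplings and the energies of the
weakly bound levels have not been obtained before.

Several ingredients are known. The value $te^{-g^2}$ is that of
Holstein\cite{Holstein} and of Lang and Firsov.\cite{LF} The sum rule for the
uniform phonon mode and the truncated localized basis are taken from
Ref.~\onlinecite{Barisic1}. A reduction to a one-boson subspace was carried out
at weak coupling in Ref.~\onlinecite{AMZ}. Agmon weights, the Bargmann
representation, the pull-through formula and Feynman's integration over the
phonons are standard tools. Every estimate that is needed is proved below.

\section{General}

Let $\hbar\omega=1$. A state is a family $\Psi(x)$, $x\in\mathbb Z^d$, of
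vectors in the phonon Fock space, with $x$ the position of the electron. After
adding the constant $g^2$, the Hamiltonian is
\begin{equation}
(H\Psi)(x)=H_x\Psi(x)-t\sum_{|e|=1}\Psi(x+e),\qquad
H_x=\sum_y(b_y-g\delta_{xy})^\dagger(b_y-g\delta_{xy}).
\end{equation}
Here $|x|=\sum_i|x_i|$. The operator $H_x$ has spectrum $0,1,2,\dots$. Its
ground state is a coherent state $\Omega_x$, with projection $P_x$, and
$\langle\Omega_x,\Omega_y\rangle=e^{-g^2}$ for $x\neq y$. Write
$N=\sum_xb_x^\dagger b_x$, $B_x=b_x-g\delta_{x0}$ and
$b(\varphi)=\sum_x\bar\varphi(x)b_x$, and define $B(\varphi)$ in the same way.

Throughout, $d\ge1$ and $t>0$ are fixed and $g$ is large. The number $a>1$ in
spatial weights is arbitrary but fixed. The positive constants $C$ and $c$ may
depend on $d$, $t$ and $a$. Error terms refer to $g\to\infty$ and are uniform
in momenta, sites and test functions.

Let $\tau_y$ translate the phonons by $y$, and let
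$(S_y\Psi)(x)=\tau_y\Psi(x-y)$. The component of $\Psi$ with total momentum
$K$, and the Hamiltonian acting on it, are
\begin{equation}
\widehat\Psi(K)=\sum_xe^{-iKx}\tau_{-x}\Psi(x),\qquad
H(K)=H_0-t\sum_{|e|=1}e^{iKe}\tau_e .
\end{equation}
The translation $S_y$ becomes multiplication by $e^{-iKy}$, and for summable
families
\begin{equation}
\langle\widehat\Psi(K),\widehat\Psi'(K)\rangle
=\sum_ye^{iKy}\langle\Psi,S_y\Psi'\rangle .\label{Bloch}
\end{equation}

For $x\ne y$, the operators $b_x(H_y+1)^{-1/2}$ and $(H_x+1)^{-1/2}(b_x-g)$ have
norm at most one. Inserting $g=b_x-(b_x-g)$ gives
\begin{equation}
\|(H_x+1)^{-1/2}(H_y+1)^{-1/2}\|\le2/g.\label{small}
\end{equation}
Therefore, in the sense of quadratic forms,
\begin{equation}
H(K)+1=[1+O(1/g)](H_0+1),\qquad
H+1=[1+O(1/g)]\textstyle\bigoplus_x(H_x+1).\label{forms}
\end{equation}
In particular $\|(H(K)+1)^{-1}-(H_0+1)^{-1}\|=O(1/g)$. The spectrum of $H(K)$
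thus consists of a simple eigenvalue $E(K)=O(1/g)$, a part within $O(1/g)$ of
$1$, and a part above $2-O(1/g)$. The corresponding projections $\Pi_0$,
$\Pi_1$, $\Pi_2$ differ from those of $H_0$ by $o(1)$ in norm.

Put $E_0=E(0)$. Let $n_b(K)$ be the number of excited states of $H(K)$ below
$E_0+1$, counted with multiplicity. Their energies are written as
$E_0+1-\beta_j(K)$ with $\beta_1\ge\beta_2\ge\dots$, and $\beta_j=0$ for
$j>n_b$. The results are expressed through
\begin{equation}
t_*=te^{-g^2},\qquad
\rho_r=e^{-g^2}\sum_{n\ge0}\frac{g^{2n}}{n!}\Big(\frac{t}{g^2+n}\Big)^{2r},
\qquad \rho(x)=m(x)^2\rho_{|x|}.\label{rho}
\end{equation}
Here $m(x)=|x|!/\prod_i|x_i|!\le d^{|x|}$ is the number of shortest walks from
$0$ to $x$. Equivalently, $\rho_r=\mathbb E\,(t/\lambda)^{2r}$, where
$\lambda-g^2$ is a Poisson variable of mean $g^2$. Jensen's inequality and
$\lambda\ge g^2$ give
\begin{equation}
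(t/2g^2)^{2r}\le\rho_r\le(t/g^2)^{2r},\qquad
\rho_{r+1}\le(t/g^2)^2\rho_r .\label{rhobounds}
\end{equation}

\section{Methods}

Three kinds of functions are used. The first is an exact Wannier function of
the lowest band. The second is a localized approximation to it, from which the
far tail of the electron density is computed. The third is obtained by adding
one phonon to the Wannier function.

\subsection{Translational function: The lowest band}
\label{secT}

For complex $|z|\le1/8$ let $G_x=(1-P_x)(H_x-z)^{-1}$. For a nearest-neighbor
walk $\gamma=(x_0,\dots,x_n)$ let $G_\gamma=G_{x_n}\cdots G_{x_1}$, and define
\begin{equation}
W_z(x)=\sum_{\gamma:\,0\to x}t^nG_\gamma\Omega_0 .\label{series}
\end{equation}
By Eq.~(\ref{small}), $\|G_\gamma\Omega_0\|\le(C/g)^{n/2}$. Also
$\|(N+1)G_x\|\le Cg^2$, and $b_yG_\gamma\Omega_0=0$ unless $y$ lies on
$\gamma$. Hence $W_z$ is analytic in $z$, and bounded by $g^C$, in the norm
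\[
\|\Psi\|_{(a)}=\sum_xa^{|x|}\Big(\|(N+1)\Psi(x)\|
+\sum_ya^{|y|}\|b_y\Psi(x)\|\Big).
\]
Note that $\|S_y\Psi\|_{(a)}\le a^{2|y|}\|\Psi\|_{(a)}$.

Since $W_z(x)=\delta_{x0}\Omega_0+tG_x\sum_eW_z(x+e)$, one has
\[
[(H-z)W_z](x)=-[z\delta_{x0}+\sigma_x(z)]\Omega_x,\qquad
\sigma_x(z)=t\sum_e\langle\Omega_x,W_z(x+e)\rangle .
\]
Here $\sigma_0=o(1)$, and $\sigma_x=\sigma_{-x}$ by inversion symmetry. It is
shown in the Appendix that
\begin{equation}
\sigma_y(z)=t_*\big[\delta_{|y|,1}+o(1)\,a^{-|y|}\big],\qquad y\ne0.
\label{tunnel}
\end{equation}
The vector $\widehat W_z(K)=\Omega_0+o(1)$ is an eigenvector of $H(K)$ when
$z+\sum_ye^{-iKy}\sigma_y(z)=0$. By Rouch\'e's theorem this equation has one
root in the disk, for $K$ in any fixed complex strip. The root is $o(1)$ and
analytic in $K$, and for real $K$ it is $E(K)$. Subtract the equations for $K$
and for $0$. Since $\partial_z\sum_y\sigma_y=o(1)$ for $|z|\le1/16$,
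\[
E(K)-E_0=[1+o(1)]\sum_{y\ne0}(1-\cos Ky)\,\sigma_y(E(K)).
\]
For real $K$ one has $1-\cos Ky\le|y|^2\sum_e(1-\cos Ke)$, and so
\begin{equation}
E(K)-E_0=[1+o(1)]\,t_*\sum_e(1-\cos Ke).\label{band}
\end{equation}
In particular $H\ge E_0$. In the strip $E(K)-E_0=O(t_*)$, so that
$E(K)-E_0=\sum_y\varepsilon_ye^{-iKy}$ with $|\varepsilon_y|\le Ct_*a^{-|y|}$.

Let ${\cal E}=\sum_y\varepsilon_yS_y$. Expand $W_z=\sum_k(z-E_0)^kW^{(k)}$ and
define the Wannier function $W=\sum_k{\cal E}^kW^{(k)}$. Then
$\Phi(K)=\widehat W(K)=\Omega_0+o(1)$ is the ground state of $H(K)$, and
\begin{equation}
(H-E_0)W={\cal E}W,\qquad \|W\|_{(a)}\le g^C,\qquad
\|{\cal E}W\|_{(a)}+\|W-W_{E_0}\|_{(a)}\le g^Ct_* .\label{Wannier}
\end{equation}
The operator $\sum_yb_y-g$, summed over a finite set containing $\gamma$,
annihilates $\Omega_0$ and is a lowering operator for each $H_{x_i}$. It
therefore annihilates $G_\gamma\Omega_0$. This gives the sum rule
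\begin{equation}
\sum_xb_x\,S_yW=g\,S_yW .\label{sumrule}
\end{equation}
The Appendix also shows that, for $y\ne0$ and $k=0,1,2$,
\begin{equation}
\begin{split}
|\langle W(x),(H_x+1)^{-k}(S_yW)(x)\rangle|&\le g^Ct_*\,a^{-|x|-|y|},\\
|\langle W(x),b_{x'}(S_yW)(x)\rangle|&\le g^Ct_*\,a^{-|x|-|x'|-|y|}.
\end{split}\label{overlap}
\end{equation}

\subsection{Localized function: The tail of the electron density}
\label{secL}

This subsection proves that, for all $x\ne0$,
\begin{align}
\|W(x)\|&=[1+o(1)]\,\rho(x)^{1/2}+O(e^{-3g^2/5}a^{-|x|}),\label{density}\\
\|[2g^2(H_x+1)^{-1}-1]W(x)\|&\le o(1)\,\rho(x)^{1/2}+O(e^{-3g^2/5}a^{-|x|}).
\label{energy}
\end{align}
Thus $\rho(x)$ is the electron density, and $W(x)$ has energy close to $2g^2$.
From here on $z=E_0$.

{\it Truncation.} Let $n_0=\lfloor3g^2/2\rfloor$ and let $\Theta$ project onto
$H_0\le n_0$. For $\zeta$ in the range of $\Theta$, let $\zeta_n$ be its
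component with $H_0=n$, and put
\[
\|\zeta\|_w=\|w(H_0)\zeta\|,\qquad w(n)=(n_0^n/n!)^{1/2}\ge2^{(n-1)/2}.
\]
For $x\ne0$,
\begin{equation}
H_x=H_0+2g^2+\sqrt2g\,(A_x+A_x^\dagger),\qquad A_x=(B_0-B_x)/\sqrt2.\label{Hx}
\end{equation}
Between the levels $n-1$ and $n$, the operators $wA_x^\dagger w^{-1}$ and
$wA_xw^{-1}$ have norms $\sqrt{n_0}$ and $n/\sqrt{n_0}$. Hence
\[
{\rm Re}\,\langle\zeta,w\Theta H_xw^{-1}\zeta\rangle\ge\sum_{n\le n_0}
\Big[n+2g^2-\sqrt2g\Big(\sqrt{n_0}+\frac{n+1/2}{\sqrt{n_0}}\Big)\Big]
\|\zeta_n\|^2 .
\]
The bracket decreases with $n$. At $n=n_0$ it equals
$(\sqrt2g-\sqrt{n_0})^2-O(1)\ge cg^2$. So
$\tilde G_x=(\Theta H_x\Theta-E_0)^{-1}$ has $w$-norm at most $C/g^2$. Put also
$\tilde G_0=G_0\Theta$, whose $w$-norm is at most $2$.

Define $\psi(x)$ by Eq.~(\ref{series}) with $\tilde G$ in place of $G$. In a
walk from $0$ to $x$, at least $(n+|x|)/2$ of the sites $x_1,\dots,x_n$ differ
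from $0$. Therefore
\begin{equation}
\|\psi(x)\|_w\le2\theta^{|x|},\qquad\|\psi(0)-\Omega_0\|_w\le C/g^2,
\qquad\theta=C_1/g^2,\label{psi}
\end{equation}
where the constant $C_1$ is chosen at least $4dt$.

For $x\ne0$ and $\zeta'=\tilde G_x\zeta$ one has
$(H_x-E_0)\zeta'=\zeta+\sqrt2gA_x^\dagger\zeta'_{n_0}$. Applying $G_x$ gives
\[
(\tilde G_x-G_x)\zeta=P_x\zeta'+\sqrt2g\,G_xA_x^\dagger\zeta'_{n_0}.
\]
By Stirling's formula, $w(n_0)^{-1}\le g^Ce^{-3g^2/4}$. In the state
$\Omega_x$, the number $H_0$ is Poisson distributed with mean $2g^2$, so
\[
\|w^{-1}\Theta\Omega_x\|^2=e^{-2g^2}\sum_{n\le n_0}(2g^2/n_0)^n\le Ce^{-3g^2/2}.
\]
Thus $\|(\tilde G_x-G_x)\zeta\|\le g^Ce^{-3g^2/4}\|\zeta\|_w$. Now replace the
factors of $G_\gamma$ one at a time, starting from the right. Bound the factors
to the left of the replaced one by Eq.~(\ref{small}), and those to its right in
the $w$-norm. Summing over walks and using Eq.~(\ref{Wannier}) gives
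\begin{equation}
\|W(x)-\psi(x)\|\le e^{-2g^2/3}a^{-|x|}.\label{Wpsi}
\end{equation}

For $|x|>g^2/\ln g$, both $\theta^{|x|}$ and $\rho(x)^{1/2}$ are below
$e^{-g^2}a^{-|x|}$, and Eqs.~(\ref{density}) and (\ref{energy}) follow. It
remains to treat $1\le r=|x|\le g^2/\ln g$. There Eq.~(\ref{rhobounds}) gives
\begin{equation}
\theta^r\le e^{Cg^2/\ln g}\rho(x)^{1/2}.\label{room}
\end{equation}

{\it Excursions.} Let $X$ be a path that spends times $s_1,\dots,s_n$ at sites
$x_1,\dots,x_n\ne0$, with total duration $s$. Let
${\cal U}_X=e^{-s_nH_{x_n}}\cdots e^{-s_1H_{x_1}}$. Normal ordering, by means
of Eq.~(\ref{Hx}) and $2[A_x,A_y^\dagger]=1+\delta_{xy}$, gives
\begin{gather*}
{\cal U}_X=Z_X\,e^{-B^\dagger(v')}e^{-sH_0}e^{-B(v)},\qquad
\|v\|,\|v'\|\le\sqrt2gs,\\
Z_X=e^{-g^2(s+1-e^{-s})}e^{g^2I}=\mathbb E\,[e^{-\lambda s}]\,e^{g^2I},\qquad
I=\frac12\int_0^s\!\!\int_0^se^{-|u-u'|}\delta_{X(u),X(u')}\,du\,du'.
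\end{gather*}
If $l_y$ is the time spent at $y$, then $0\le I\le\frac12\sum_yl_y^2\le s^2/2$.

Let $s\le1/5$. Then $Z_X\le e^{-g^2s}$ and $\|v\|\le0.24\sqrt{n_0}$. For
$j\le n_0$ one has $\sqrt{j!}\le[(j+1)/2]^{j/2}\le(0.71\sqrt{n_0})^j$, so
\[
\|e^{-B(v)}\zeta_n\|\le\|\zeta\|_w\sum_k\binom nk
\frac{\|v\|^k\sqrt{(n-k)!}}{n_0^{n/2}}\le(0.95)^n\|\zeta\|_w .
\]
It follows that
\begin{equation}
|\langle\zeta,{\cal U}_X\zeta'\rangle|\le CZ_X\|\zeta\|_w\|\zeta'\|_w,\qquad
\langle\psi(0),{\cal U}_X\psi(0)\rangle=[1+o(1)]Z_X .\label{Gauss}
\end{equation}
Joining a path of duration $1/10$ to its reverse gives
$\|{\cal U}_X\zeta\|\le Ce^{-g^2/10}\|\zeta\|_w$.

Let $H'$ be $H$ restricted to the sites $x\neq0$. On these sites
$(H'-E_0)W=j+{\cal E}W$, where $j(x)=t\delta_{|x|,1}W(0)$. Hence
\[
W=\int_0^{1/10}e^{-s(H'-E_0)}(j+{\cal E}W)\,ds+e^{-(H'-E_0)/10}W .
\]
Expand the semigroup in $t$. Since $\|{\cal U}_X\|\le1$, its kernel is at most
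$Ca^{-|x-y|}$ in norm. So ${\cal E}W$ may be dropped, and $W$ replaced by $\psi$
on the right, with an error $O(e^{-2g^2/3}a^{-|x|})$. The last term is then
bounded by
\[
Ce^{-g^2/10}\sum_k\frac{(dt/5)^k}{k!}\,\theta^{r-k}\le Ce^{-g^2/20}\theta^r,
\]
which is $o(1)\rho(x)^{1/2}$ by Eq.~(\ref{room}). What remains is
\[
Y(x)=\sum_\gamma t^n\int_{s\le1/10}e^{E_0s}\,{\cal U}_X\psi(0)\,
ds_1\cdots ds_n,
\]
summed over the walks from $0$ to $x$ that do not return to $0$. By
Eq.~(\ref{Gauss}),
\begin{equation}
\|Y(x)\|^2=[1+o(1)]\,\mathbb E\sum_{\gamma,\gamma'}
(t/\lambda)^{n+n'}M_{\gamma\gamma'}(\lambda).\label{Y}
\end{equation}
Here $M_{\gamma\gamma'}$ is the expectation of $e^{g^2I}$ over $n+n'$
independent exponential times of rate $\lambda$, restricted to the event that
each of the two paths lasts at most $1/10$.

For a pair of shortest walks, $I\ge0$ and the exponential Chebyshev inequality
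give $M_{\gamma\gamma'}\ge1-2^{r+1}e^{-g^2/20}$. Thus
$\|Y(x)\|^2\ge[1-o(1)]\rho(x)$.

For the upper bound, suppose that the two walks visit $y\neq0$ a total of
$k_y$ times. The $l_y$ are independent gamma variables. On $l_y\le1/5$ one has
$e^{g^2l_y^2/2}\le1+\frac12g^2l_y^2e^{g^2l_y/10}$. Since $\lambda\ge g^2$, the
expectation of the right side is at most
\[
1+\frac{k_y(k_y+1)}{2g^2}\Big(\frac{10}9\Big)^{k_y+2}
\le(1+C/g^2)\,2^{(k_y-2)_+}.
\]
Each walk visits at least $r$ distinct nonzero sites, so
$\sum_y(k_y-2)_+\le n+n'-2r$. Hence
$M_{\gamma\gamma'}\le(1+C/g^2)^{n+n'}2^{n+n'-2r}$.

The steps of any walk to $x$ contain those of a shortest walk as a subsequence.
So there are at most $m(x)\binom{r+i}{i}(2d)^i$ walks with $r+i$ steps. Using
$\sum_i\binom{r+i}{i}q^i=(1-q)^{-r-1}$ with $q=C/g^2$, Eq.~(\ref{Y}) gives
$\|Y(x)\|^2\le[1+o(1)]e^{Cr/g^2}\rho(x)$. Since $r/g^2\to0$, this proves
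Eq.~(\ref{density}).

{\it Energy of the tail.} The operator $A_x+\sqrt2g$ is a normalized lowering
operator for $H_x$, so $\|(H_x+1)^{-1}(A_x+\sqrt2g)^2\|\le2$. It preserves the
subspace $H_0\le n_0+1$. On this subspace $\|A_x\|\le\sqrt{n_0+1}$, so it has
an inverse of norm at most $C/g$. Thus $\|(H_x+1)^{-1}\zeta\|\le
Cg^{-2}\|\zeta\|$ there. Take $\zeta=(2g^2-1-H_x)\psi(x)$, use Eq.~(\ref{Hx}),
and split $\psi(x)$ at $H_0=\delta g^2$ with $\delta=(\ln g)^{-1/2}$. This gives
\[
\|[2g^2(H_x+1)^{-1}-1]\psi(x)\|\le\frac Cg\|(H_0+1)^{1/2}\psi(x)\|
\le C\sqrt\delta\,\|\psi(x)\|+C2^{-\delta g^2/2}\theta^r.
\]
Equations (\ref{density}), (\ref{Wpsi}) and (\ref{room}) now give
Eq.~(\ref{energy}).

\subsection{One-phonon functions: The effective Hamiltonian}

Fix $K$ and put $L=H(K)-E_0\ge0$. For $\varphi\in\ell^2(\mathbb Z^d)$ let
$f=\varphi-\varphi(0)$, and define the bounded forms
\begin{equation}
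D=\sum_x\sum_{i=1}^d|\varphi(x+e_i)-e^{iK_i}\varphi(x)|^2,\qquad
V=\sum_{x\ne0}\rho(x)|f(x)|^2,\qquad\Lambda=t_*D+V.
\end{equation}
A phonon with wave function $\varphi$ is added to the polaron by
\[
U\varphi=(1-\Pi_0)\,\widehat{b^\dagger(\varphi)W}(K),\qquad J=\Pi_1U .
\]
Replacing $b^\dagger$ by $B^\dagger$ does not change $U$. The central estimate
is the following.

{\it The operator $J$ maps $\ell^2(\mathbb Z^d)$ one-to-one onto the range of
$\Pi_1$, with $\|J\varphi\|=[1+o(1)]\|\varphi\|$, and}
\begin{equation}
Q(\varphi)\equiv\langle J\varphi,(L-1)J\varphi\rangle
=t_*D-V+o(1)\,(t_*D+V).\label{main}
\end{equation}

To prove the first part, note that
$\sum_x\|(H_0+1)^{1/2}[W(x)-\delta_{x0}\Omega_0]\|=o(1)$. For $\psi$ in place
of $W$ this follows from Eq.~(\ref{psi}). For $W-\psi$ it follows from
Eqs.~(\ref{Wannier}) and (\ref{Wpsi}) and the inequality
$\|(H_0+1)^{1/2}\zeta\|^2\le\|\zeta\|\,\|(H_0+1)\zeta\|$. Hence $U$ and $J$
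differ by $o(1)$ in norm from the map
$\varphi\mapsto B^\dagger(\varphi)\Omega_0$, which is unitary onto the subspace
$H_0=1$. So $J^\dagger J=1+o(1)$ and $JJ^\dagger=\Pi_1+o(1)$, as required. By
continuity, it suffices to prove Eq.~(\ref{main}) for finitely supported
$\varphi$.

{\it Negligible terms.} Summing along a shortest walk gives
$|\varphi(x)-e^{iKx}\varphi(0)|\le|x|D^{1/2}$. Moreover
$|(e^{iK_i}-1)\varphi(0)|\le D^{1/2}+|f(e_i)|$. Therefore
\begin{equation}
|f(x)|\le|x|\big(2D^{1/2}+\max_i|f(e_i)|\big)\le3|x|(\Lambda/t_*)^{1/2}.
\label{Hardy}
\end{equation}
Let $[\varphi]=\sum_x2^{-|x|}|f(x)|$. Use Eq.~(\ref{Hardy}) for $|x|>g$, and
$|f(x)|^2\le V/\rho(x)\le e^{Cg\ln g}V$ for $0<|x|\le g$. The result is
\begin{equation}
t_*[\varphi]^2\le e^{-g}\Lambda.\label{negl}
\end{equation}
So $g^Ct_*^{1/2}[\varphi]=o(\Lambda^{1/2})$ for every fixed $C$.

{\it The source vector.} Let $fW$ denote the family $f(x)W(x)$, and let
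$\xi=\widehat{fW}(K)$. Evaluate $\langle\xi,(H_0+1)^{-k}\xi\rangle$, $k=0,1,2$,
by Eq.~(\ref{Bloch}). The terms $y\ne0$ sum to $O(g^Ct_*[\varphi]^2)$ by
Eq.~(\ref{overlap}). For $y=0$ use Eqs.~(\ref{density}) and (\ref{energy}).
Together with Eq.~(\ref{negl}) this gives
\[
\|\xi\|^2=V+o(\Lambda),\qquad\|[2g^2(H_0+1)^{-1}-1]\xi\|^2=o(\Lambda).
\]
Now use Eq.~(\ref{forms}), and the resolvent identity with the bounded operator
$L-H_0$. They give, respectively,
\begin{equation}
g^2\langle\xi,(L+1)^{-1}\xi\rangle=\tfrac12V+o(\Lambda),\qquad
\|(L+1)^{-1}\xi\|\le Cg^{-2}\Lambda^{1/2}.\label{xi}
\end{equation}
The same argument gives Eq.~(\ref{xi}) with $\bar fW$ and $H-E_0$ in place of
$\xi$ and $L$. If $\Pi_0\xi=\kappa\Phi(K)$, the second bound gives
$|\kappa|\le Cg^{-2}\Lambda^{1/2}$.

{\it Exact relations.} From $[H_x,b_y^\dagger]=b_y^\dagger-g\delta_{xy}$ and
Eq.~(\ref{Wannier}),
\begin{gather}
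(L-1)U\varphi=UT\varphi-g(1-\Pi_0)\xi,\qquad
(T\varphi)(x)=\sum_y\varepsilon_ye^{-iKy}\varphi(x+y),\label{inter}\\
(H-E_0+1)B(\varphi)W=g\bar fW+B(\varphi){\cal E}W.\label{pull}
\end{gather}
These identities hold weakly on the form domain, because
$\|W\|_{(a)}<\infty$. They then hold as operator identities, since their right
sides are normalizable. On $e^{iqx}$ the operator $T$ has the eigenvalue
$E(K-q)-E_0$. By Eq.~(\ref{band}),
\[
\langle\varphi,T\varphi\rangle=[1+o(1)]t_*D,\qquad
\|T\varphi\|\le Ct_*D^{1/2}.
\]
By the sum rule (\ref{sumrule}), $B(\varphi)$ acts as $b(f)$ on every vector
$(S_yW)(x)$. This is why the errors below involve $f$ and not $\varphi(0)$.

Equation (\ref{inter}) splits $Q$ into three terms,
\begin{equation}
Q=\langle U\varphi,UT\varphi\rangle-g\langle U\varphi,\xi\rangle
-\|(L-1)^{-1/2}\Pi_2(UT\varphi-g\xi)\|^2.\label{three}
\end{equation}

{\it First term.} Put $\varphi'=T\varphi$ and
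$\varphi'_y=\varphi'(\cdot-y)$. Write $U\varphi$ with $B^\dagger$ and
$U\varphi'$ with $b^\dagger$. Equation (\ref{Bloch}) and one commutation give
\[
\langle\widehat{B^\dagger(\varphi)W},\widehat{b^\dagger(\varphi')W}\rangle
=\sum_ye^{iKy}\Big[\langle\varphi,\varphi'_y\rangle\langle W,S_yW\rangle
+\langle b(\varphi'_y)W,b(f)S_yW\rangle\Big].
\]
The first sum is the expectation of the Fourier multiplier
$\|\Phi(K-q)\|^2[E(K-q)-E_0]$, so it equals $[1+o(1)]t_*D$. The second is at
most $\|W\|_{(2)}^2[\varphi]\|\varphi'\|$. The part removed by $1-\Pi_0$
contains the factor $\sum_ye^{iKy}\langle W,b(f)S_yW\rangle$, so it is also at
most $g^C[\varphi]\|\varphi'\|$. By Eq.~(\ref{negl}), the first term of
Eq.~(\ref{three}) is $t_*D+o(\Lambda)$.

{\it Second term.} Since $(1-\Pi_0)\xi$ is the component with momentum $K$ of
$(f-\kappa)W$,
\[
g\langle U\varphi,\xi\rangle
=g\sum_ye^{iKy}\langle W,b(f)S_y(f-\kappa)W\rangle .
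\]
By Eq.~(\ref{overlap}), the terms $y\ne0$ contribute at most
$g^Ct_*[\varphi]([\varphi]+|\kappa|)=o(\Lambda)$. By Eq.~(\ref{pull}), the term
$y=0$ is
\[
g\big\langle(\bar f-\bar\kappa)W,\,
(H-E_0+1)^{-1}[g\bar fW+b(f){\cal E}W]\big\rangle .
\]
Here $\|b(f){\cal E}W\|\le g^Ct_*[\varphi]$, which contributes $o(\Lambda)$. Of
the rest, the part containing $\kappa$ is $O(g^{-2}\Lambda)$ by
Eq.~(\ref{xi}). The same equation then gives
$g\langle U\varphi,\xi\rangle=\frac12V+o(\Lambda)$.

{\it Third term.} One has $\|UT\varphi\|=o(\Lambda^{1/2})$. By the spectral
theorem, $|\Pi_2(L-1)^{-1}-(L+1)^{-1}|\le C(L+1)^{-2}$. So Eq.~(\ref{xi}) shows
that the squared norm in Eq.~(\ref{three}) is $\frac12V+o(\Lambda)$. Adding the
three terms proves Eq.~(\ref{main}).

\section{Results}

By the min-max principle, $n_b(K)$ is the largest dimension of a subspace on
which $Q$ is negative definite. Likewise, the $-\beta_j$ are the min-max values
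of $Q(\varphi)/\|\varphi\|^2$, up to a factor $1+o(1)$.

Let $\mu_1\ge\mu_2\ge\dots$ be the positive eigenvalues of the compact form
$V$. Since $V$ is the squared norm of $\rho^{1/2}f$, they are the eigenvalues
of the matrix
\begin{equation}
\rho(x)\delta_{xy}+\sqrt{\rho(x)\rho(y)},\qquad x,y\ne0.\label{matrix}
\end{equation}
As $0\le D\le4d\|\varphi\|^2$, Eq.~(\ref{main}) gives, uniformly in $j$,
\begin{equation}
\beta_j(K)=[1+o(1)]\mu_j+O(t_*).\label{betamu}
\end{equation}

\subsection{Number of excited bands in any dimension}

{\it For large $g$ the essential spectrum of $H(K)$ begins at $E_0+1$, and}
\begin{equation}
n_b(K)=\#\{x\ne0:\rho(x)>t_*\}+O\big((g^2/\ln g)^{d-1}\big)
=[1+o(1)]\frac{2^d}{d!}\Big(\frac{g^2}{4\ln g}\Big)^d.\label{countd}
\end{equation}

The second term of Eq.~(\ref{matrix}) is a positive matrix. So
Eq.~(\ref{betamu}) gives $n_b\ge\#\{x\neq0:\rho(x)>Ct_*\}$.

For the upper bound let ${\cal X}=\{x\ne0:\rho(x)>g^{-2d-6}t_*\}$, and consider
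the subspace on which $f$ vanishes on ${\cal X}$. There $f(e_i)=0$, and
Eq.~(\ref{Hardy}) gives
\[
V\le4D\sum_{0\neq x\notin{\cal X}}|x|^2\rho(x)=o(1)\,t_*D .
\]
The sum is estimated by the definition of ${\cal X}$ for $|x|\le g^2$, and by
Eq.~(\ref{rhobounds}) beyond. Hence $Q\ge0$ on this subspace, and
$n_b\le\#{\cal X}$.

By Eq.~(\ref{rhobounds}), each of the two sets lies between punctured balls of
radii $[1\pm o(1)]g^2/4\ln g$. This gives the last expression in
Eq.~(\ref{countd}). A step that increases the largest $|x_i|$ multiplies $m(x)$
by at most $d$, and so multiplies $\rho(x)$ by at most $(dt/g^2)^2$. Each ray
of such steps therefore contains $O(1)$ sites with
$g^{-2d-6}t_*<\rho(x)\le Ct_*$. Only $O((g^2/\ln g)^{d-1})$ maximal rays meet
${\cal X}$, which gives the remainder in Eq.~(\ref{countd}).

Finally, $Q\le2t_*D$, and $D/\|\varphi\|^2$ is arbitrarily small on suitable
subspaces of infinite dimension. Since $n_b$ is finite, the essential spectrum
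begins at $E_0+1$.

\subsection{Critical couplings in one dimension}

Let $d=1$, so that $\rho(x)=\rho_{|x|}$. {\it For every $0<\delta<1$, all
sufficiently large $g$ and all $K$,}
\begin{equation}
2\,\#\{r\ge1:\rho_r>(1+\delta)t_*\}\le n_b(K)
\le2\,\#\{r\ge1:\rho_r>(1-\delta)t_*\}.\label{count1}
\end{equation}

For the lower bound let $R$ be the largest $r$ with $\rho_r>(1+\delta)t_*$. Put
$\chi(x)=e^{-iKx}\varphi(x)$, so that $D=\sum_x|\chi(x+1)-\chi(x)|^2$. Take
$\chi(0)=0$, let $\chi$ be arbitrary for $1\le|x|\le R$, and continue it
linearly to zero over a long distance. The right half-line contributes to $D$
at most
\[
(1+\delta/2)|\chi(R)|^2+C_\delta\sum_{0<r<R}|\chi(r)|^2,
\]
and to $V$ at least $\sum_{0<r\le R}\rho_r|\chi(r)|^2$. The same holds on the
left. For $r<R$ one has $\rho_r\ge(g^4/t^2)t_*$. So $Q$ is negative definite on
this space of dimension $2R$.

For the upper bound let $R$ be the largest $r$ with $\rho_r>(1-\delta)t_*$.
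Note that $R\to\infty$. Impose the $2R$ conditions $f(x)=0$ for $0<|x|\le R$.
Put $d_0=|(1-e^{iK})\varphi(0)|$ and
$d_j=|\varphi(R+j)-e^{iK}\varphi(R+j-1)|$. The right half-line contributes
$D_+=Rd_0^2+\sum_{j\ge1}d_j^2$ to $D$. By the Schwarz inequality,
\[
|f(R+j)|^2\le(jd_0+d_1+\dots+d_j)^2\le(j+j^2/R)D_+ .
\]
By Eq.~(\ref{rhobounds}), the contribution of this half-line to $V$ is at most
$(1-\delta)[1+1/R+O(g^{-4})]t_*D_+$. The same holds on the left, so $Q\ge0$.
This proves Eq.~(\ref{count1}).

To locate the transitions, consider
\begin{equation}
\Gamma_r(g)=\frac{\rho_r}{t_*}
=t^{2r-1}\sum_{n\ge0}\frac{g^{2n}}{n!\,(g^2+n)^{2r}}.\label{Gamma}
\end{equation}
Termwise differentiation gives $1-4r/g^2\le d\ln\Gamma_r/d(g^2)\le1$. Fix a
large $g_0$. If $g\ge g_0$ and $\Gamma_r\ge1/e$, then Eq.~(\ref{rhobounds})
forces $r\le g^2/8$, so the derivative is at least $1/2$. For large $r$ one has
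$\Gamma_r(g_0)<1$, while $\Gamma_r\to\infty$ as $g\to\infty$. Hence
$\Gamma_r(g)=1$ has exactly one root $g_r>g_0$. Equation (\ref{rhobounds}) and
the upper bound on the derivative give
\[
g_r^2=[2+o(1)]\,r\ln r,\qquad g_{r+1}^2-g_r^2\ge\ln(g_r^4/t^2).
\]
Combining the lower bound on the derivative with Eq.~(\ref{count1}) gives the
exact count. {\it For every $\delta>0$, all sufficiently large $r$ and all
$K$,}
\begin{equation}
n_b(K)=2r\qquad\text{if}\qquad g_r^2+\delta\le g^2\le g_{r+1}^2-\delta.
\label{exact}
\end{equation}

\subsection{Binding energies in one dimension}

{\it Uniformly in $r\ge1$ and $K$,}
\begin{equation}
\beta_{2r-1}=\frac{2r+1}{2r-1}\,\eta_r+o(\rho_r),\qquad
\beta_{2r}=\eta_r+o(\rho_r),\qquad
\eta_r=\frac{(\rho_r-t_*)_+^2}{\rho_r}.\label{levels}
\end{equation}

On odd functions the matrix (\ref{matrix}) has the eigenvalues $\rho_r$. On even
functions its eigenvalues solve $1=2\sum_k\rho_k/(\mu-\rho_k)$. There is one
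root above $\rho_1$ and one in each interval $(\rho_r,\rho_{r-1})$, $r\ge2$.
For $\mu=\nu\rho_r$ with $1<\nu\le4$, Eq.~(\ref{rhobounds}) turns the equation
into $1=-2(r-1)+2/(\nu-1)+O(g^{-4})$. Therefore
\[
\mu_{2r-1}=[1+o(1)]\frac{2r+1}{2r-1}\rho_r,\qquad\mu_{2r}=\rho_r .
\]
Fix a large $M$. For $\rho_r\ge Mt_*$, Eq.~(\ref{betamu}) gives
Eq.~(\ref{levels}) with an error $[C/M+o(1)]\rho_r$. For $\rho_r\le t_*/2$ one
has $\beta_{2r-1}=\beta_{2r}=\eta_r=0$ by Eq.~(\ref{count1}).

It remains to treat $t_*/2\le\rho_r\le Mt_*$. In this range $r\to\infty$,
$\rho_{r-1}/t_*\to\infty$ and $\rho_{r+1}/t_*\to0$. On the half-line $x\ge r$
consider the form
\[
h_+=(t_*-\rho_r)|\chi(r)|^2+t_*\sum_{x\ge r}|\chi(x+1)-\chi(x)|^2,
\]
and let $h_-$ be its mirror image. The bottom of the spectrum of $h_\pm$ is
$-\eta_r$. This is clear for $\rho_r\le t_*$. Otherwise $(t_*/\rho_r)^{|x|}$ is
a positive eigenfunction with that eigenvalue.

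Fix $\delta>0$. On functions with $\chi(0)=0$, Eq.~(\ref{main}) gives, for
large $g$,
\[
Q\le h_++h_-+\delta t_*\sum_{|x|\ge r}|\chi(x)|^2-Mt_*\sum_{|x|<r}|\chi(x)|^2 .
\]
Take the $2r-2$ inner values arbitrary, and multiples of near minimizers of
$h_\pm$ outside. This shows that $\beta_{2r}\ge\eta_r-2\delta t_*$.

Conversely, under the $2r-2$ conditions $f(x)=0$ for $0<|x|<r$,
\[
Q\ge h_++h_--\delta t_*\|\varphi\|^2-C_{\delta,M}\,t_*|\varphi(0)|^2,\qquad
|\varphi(0)|^2\le\frac{\|\varphi\|^2}{2r-1}.
\]
Hence $\beta_{2r-1}\le\eta_r+2\delta t_*$. Since $\beta_{2r}\le\beta_{2r-1}$,
and since $\delta$ and $M$ are arbitrary, Eq.~(\ref{levels}) follows.

\section{Summary of results}

Equations (\ref{exact}) and (\ref{levels}) describe the entire spectrum of the
chain below the phonon threshold. Equations (\ref{betamu}) and (\ref{countd})
are their counterparts in any dimension.

For fixed $r$, $\rho_r=[1+o(1)](t/2g^2)^{2r}$. This is the density of an
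electron in a frozen well of depth $2g^2$, so the lowest levels are those
expected from the adiabatic theory.\cite{Alexandrov,Kalosakas} The first two
excitation energies of the chain are
\[
1-\big[\tfrac34+o(1)\big]t^2/g^4,\qquad1-\big[\tfrac14+o(1)\big]t^2/g^4 .
\]
By Eq.~(\ref{main}), $Q/\rho_1$ converges in norm to $-|f(1)|^2-|f(-1)|^2$. The
first excited state therefore approaches
$(2B_0^\dagger-B_1^\dagger-B_{-1}^\dagger)\Omega_0/\sqrt6$ in norm. This proves
the identification, made in Ref.~\onlinecite{Barisic1}, of that state with a
symmetric soft mode. The frequency $\sqrt{1-t^2/g^4}$ quoted there from
Ref.~\onlinecite{Kabanov} has the coefficient $1/2$ in place of $3/4$. It
corresponds to the value of $V$ for a phonon confined to the central site.

The higher levels are not adiabatic. If $r/g\to u$, the central limit theorem
for $\lambda$ gives $\rho_r(2g^2/t)^{2r}\to e^{u^2/2}$. The limit may be taken
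under the expectation because
$(2g^2/\lambda)^{2r}\le e^{2r|\lambda-2g^2|/g^2}$. The last bound states have
$r\approx g^2/4\ln g\gg g$, so the full Poisson average in Eq.~(\ref{rho}) is
needed to locate them.

\section{Conclusions}

At strong coupling a phonon near the Holstein polaron moves with the polaron
hopping energy and is attracted by the electron density. The competition of
these two quantities leaves a finite number of excited bands. In one dimension
it fixes their exact number, the couplings at which they appear and their
binding energies. The proof reaches the threshold because the error in
Eq.~(\ref{main}) is relative, which in turn rests on the sum rule for the
uniform phonon mode.

The results hold for fixed $t$ and $g\to\infty$, and no numerical value is
claimed for the coupling beyond which they apply. The crossover regime and the
adiabatic regime, where $t$ is of order $g^2$, are not covered.

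\appendix*
\section{}

This Appendix proves Eqs.~(\ref{tunnel}) and (\ref{overlap}). Let $\Delta$ be
the convex set of vectors $p=p'+p''$, where $p'$ is a probability distribution
on $\mathbb Z^d$ and $p''$ is complex with $\|p''\|_1\le g^{-2}$. Let
$|p\rangle$ be the coherent vector with $b_x|p\rangle=gp_x|p\rangle$, normalized
by $\langle\Omega_0|p\rangle=1$. For a phonon state $\zeta$ put
\[
F_\zeta(p)=\langle\bar p\,|\zeta\rangle,\qquad\nn\zeta=\sup_\Delta|F_\zeta|.
\]
The function $F_\zeta$ is entire, $F_{\Omega_0}=1$, and
\begin{equation}
\langle\Omega_y,\zeta\rangle=e^{-g^2}F_\zeta(\delta_y),\qquad y\ne0,
\label{eval}
\end{equation}
where $\delta_y$ is the unit mass at $y$.

The operator $b_x^\dagger$ multiplies $F_\zeta$ by $gp_x$. For $0\le u\le1$,
the operator $u^{H_x}$ maps coherent vectors to coherent vectors. It replaces
$F_\zeta(p)$ by
\[
h(u)=e^{-(1-u)\alpha}F_\zeta(p_u),\qquad p_u=\delta_x+u(p-\delta_x),\qquad
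\alpha=g^2(p-\delta_x)\cdot(\delta_0-\delta_x).
\]
Consequently
\[
F_{(H_x+1)^{-1}\zeta}(p)=\int_0^1h(u)\,du,\qquad
F_{G_x\zeta}(p)=\int_0^1u^{-1-z}[h(u)-h(0)]\,du.
\]
Let $\ell=\ell_x(p)=g^2\|p-\delta_x\|_1\le2g^2+1$. Then $|\alpha|\le\ell$. For
$x=0$ one has $\alpha=0$. For $x\ne0$,
${\rm Re}\,\alpha\ge g^2(1-p'_x)-1\ge(\ell-3)/2$. In the norm $\nn\cdot$,
therefore, $(H_x+1)^{-1}$ is bounded by $C$, and $b_x^\dagger$ by $2g$.

Let $\Delta_x=\{p\in\Delta:|p_x|\ge1/4\}$. The point $p_u$ lies in $\Delta_x$
for $0\le u\le1/2$, and also for complex $|u|\le1/(1+\ell)$. On both sets
$|h|\le Ce^{-{\rm Re}\,\alpha/2}\sup_{\Delta_x}|F_\zeta|$. For $u\le1/2$ the
Schwarz lemma supplies the additional factor $\min\{1,u(1+\ell)\}$ in the bound
on $h(u)-h(0)$. Since $|z|\le1/8$,
\begin{equation}
|F_{G_x\zeta}(p)|\le C(1+\ell)^{1/8}e^{-{\rm Re}\,\alpha/2}
\sup_{\Delta_x}|F_\zeta|
+C\int_{1/2}^1e^{-(1-u){\rm Re}\,\alpha}|F_\zeta(p_u)|\,du.\label{Gbound}
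\end{equation}
In particular,
\begin{equation}
\nn{G_0\zeta}\le Cg^{1/4}\nn\zeta,\qquad
|F_{G_y\zeta}(p)|\le\frac{C\nn\zeta}{1+\ell_y(p)}\quad(y\ne0).\label{single}
\end{equation}
Now let $y\neq0$ and $x\ne y$. Then $\ell_y\ge g^2/4$ on $\Delta_x$, and
$1+\ell_y(p_u)\ge\max\{1,g^2(1-u)\}$. Inserting Eq.~(\ref{single}) into
Eq.~(\ref{Gbound}) gives $\nn{G_xG_y\zeta}\le Cg^{-7/4}\nn\zeta$.

Divide a product of $n$ resolvents along a walk, starting from the right, into
blocks $G_xG_y$ and $G_xG_yG_0$ with $y\ne0$. Each block has norm at most
$Cg^{-3/2}$. What is left over is $1$, $G_y$, $G_yG_0$ or $G_0$. Hence
\begin{equation}
\nn{G_{x_n}\cdots G_{x_1}\zeta}\le g^2(Cg^{-1/2})^n\nn\zeta.\label{product}
\end{equation}

Consider $\sigma_y$ with $y\ne0$. The walk with $n=0$ contributes
$t_*\delta_{|y|,1}$. For $n\ge1$, Eq.~(\ref{eval}) requires the value at
$p=\delta_y$, where $\ell_{x_n}=2g^2$. By Eq.~(\ref{single}), a leftover with
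$x_n\ne0$ is then as small as a complete block. A leftover $G_0$ comes with at
least one complete block, because $x_1\ne0$. In all cases
\[
|\langle\Omega_y,G_\gamma\Omega_0\rangle|\le e^{-g^2}(Cg^{-1/4})^n.
\]
There are at most $(2d)^n$ walks of $n$ steps, and $n\ge|y|-1$. Summing over
them proves Eq.~(\ref{tunnel}).

For Eq.~(\ref{overlap}), first replace $W$ by $W_{E_0}$. By
Eq.~(\ref{Wannier}), used with a larger $a$, the error is of the allowed size.
The complex conjugate of either matrix element is then
\[
\sum_{\gamma:\,0\to x}\ \sum_{\gamma':\,y\to x}t^{n+n'}
\langle\Omega_y,G_{\gamma'}^\dagger\,{\cal O}\,G_\gamma\Omega_0\rangle,
\qquad{\cal O}=(H_x+1)^{-k}\ \text{or}\ b_{x'}^\dagger .
\]
By Eqs.~(\ref{eval}) and (\ref{product}), each term is at most
$Cg^5e^{-g^2}(Cg^{-1/2})^{n+n'}$. In the second case it vanishes unless $x'$
lies on $\gamma'$. So $|x|$, $|y|$ and $|x'|$ are all at most $n+n'$, and
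summing over the walks proves Eq.~(\ref{overlap}).

\begin{thebibliography}{99}
\bibitem{Holstein} T. Holstein, Ann. Phys. (N.Y.) {\bf 8}, 325 (1959);
{\bf 8}, 343 (1959).
\bibitem{Gogolin} A. A. Gogolin, Phys. Status Solidi B {\bf 109}, 95 (1982).
\bibitem{Bonca} J. Bon\v ca, S. A. Trugman, and I. Batisti\'c, Phys. Rev. B
{\bf 60}, 1633 (1999).
\bibitem{Barisic1} O. S. Bari\v si\'c, {\it Variational study of the Holstein
polaron}, arXiv:cond-mat/0101162.
\bibitem{Barisic2} O. S. Bari\v si\'c, {\it Calculation of excited polaron
states in the Holstein model}, arXiv:cond-mat/0211189.
\bibitem{Barisic3} O. S. Bari\v si\'c and S. Bari\v si\'c, {\it Phase diagram
of the Holstein polaron in one dimension}, arXiv:0802.1154.
\bibitem{Vidmar} L. Vidmar, J. Bon\v ca, and S. A. Trugman, arXiv:1008.3247.
\bibitem{Kabanov} V. V. Kabanov and O. Yu. Mashtakov, Phys. Rev. B {\bf 47},
6060 (1993).
\bibitem{Alexandrov} A. S. Alexandrov, V. V. Kabanov, and D. K. Ray, Phys.
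Rev. B {\bf 49}, 9915 (1994).
\bibitem{Kalosakas} G. Kalosakas, S. Aubry, and G. P. Tsironis, Phys. Rev. B
{\bf 58}, 3094 (1998).
\bibitem{Seiringer} R. Seiringer, {\it Absence of excited eigenvalues for
Fr\"ohlich type polaron models at weak coupling}, arXiv:2210.17123.
\bibitem{Mitrouskas1} D. Mitrouskas, {\it Absence of excited bound states for
all fibers of the Fr\"ohlich polaron at weak coupling}, arXiv:2611.09586.
\bibitem{MS} D. Mitrouskas and R. Seiringer, {\it Ubiquity of bound states for
the strongly coupled polaron}, arXiv:2211.03606.
\bibitem{Mitrouskas2} D. Mitrouskas, {\it The excitation spectrum of the
strongly coupled polaron}, arXiv:2612.45035.
\bibitem{LF} I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP {\bf 16}, 1301
(1963).
\bibitem{AMZ} N. Angelescu, R. Minlos, and V. Zagrebnov, {\it Lower spectral
branches of a particle coupled to a Bose field}, arXiv:math-ph/0505009.
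\end{thebibliography}

\end{document}
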